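# A short proof of nonexplosion for stochastic parabolic equations with critical superlinear noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salins and Zhang proved that nonnegative solutions of $\partial_tu=Au+\sigma(u)\dot W$ on a bounded domain do not explode when $\sigma$ grows at most like $|u|^{1+(1-\eta)/(2\beta)}$. We give a short proof of the full theorem. One good-$\lambda$ inequality for a real-valued martingale replaces both their sharp maximal inequality and their doubling argument.

## 1. Introduction

### The theorem

Let $D\subset\mathbb R^d$ be a bounded domain. Let $A=\sum_{i,j}\partial_i(a_{ij}\partial_j)$ be uniformly elliptic, with $a_{ij}=a_{ji}\in C^2(\overline D)$ and periodic, Neumann or Dirichlet boundary conditions. Write $G_t(x,y)$ for the kernel of $S_t=e^{tA}$, and put $G_t^x=G_t(x,\cdot)$. The semigroup is strongly continuous on $L^2(D)$ and satisfies $S_t1\le1$. Its kernel is continuous, symmetric and nonnegative.

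The Gaussian noise $\dot W$ is white in time. Its spatial covariance $\Lambda$ is nonnegative and positive definite. Put
$$\|f\|_\Lambda^2=\int_D\int_D f(y)f(z)\Lambda(y,z)\,dy\,dz .$$
Space-time white noise, for which $\|\cdot\|_\Lambda$ is the $L^2(D)$ norm, is allowed. We abbreviate the Walsh integral $\int_0^t\int_Df(s,y)\,W(dy\,ds)$ to $\int_0^tf(s)\cdot dW_s$. Its quadratic variation is $\int_0^t\|f(s)\|_\Lambda^2\,ds$.

Assume that there are $\beta>0$ and $\eta\in(0,1)$ such that, on each bounded time interval and uniformly in $x,y\in D$,
$$\text{(A)}\ \ G_t(x,y)\le Ct^{-\beta},\qquad \text{(B)}\ \ \|G_t^x\|_\Lambda^2\le Ct^{-\eta},\qquad \text{(C)}\ \ \|1\|_\Lambda<\infty .$$
Let $\sigma:\mathbb R\to\mathbb R$ be locally Lipschitz, with
$$|\sigma(z)|\le C(1+|z|^\chi),\qquad \chi=1+\frac{1-\eta}{2\beta}.$$
Let $u_0\in L^\infty(D)$ and $R=\|u_0\|_\infty$. These assumptions hold throughout. The mild form of $\partial_tu=Au+\sigma(u)\dot W$ is
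$$u(t,x)=S_tu_0(x)+Z^{\sigma(u)}(t,x),\qquad Z^\varphi(t,x):=\int_0^tG^x_{t-s}\varphi(s)\cdot dW_s. \tag{1}$$
It has a unique local solution, defined up to the time $\tau$ at which its supremum norm explodes (see Section 2).

**Theorem 1** (Salins–Zhang [SZ, Theorem 2]). *If $\sigma(0)=0$ and $u_0\ge0$, then $\tau=\infty$ almost surely. Thus (1) has a unique global solution.*

### Previous work

For white noise in one dimension, $\beta=\eta=\frac12$ and $\chi=\frac32$. Mueller [M1] proved nonexplosion for exponents below $\frac32$. Following work with Sowers [MS], he proved that explosion can occur for every larger exponent [M3]. Salins [S] settled the exponent $\frac32$ on the circle. Franzova [F] treated exponents below $\chi$ for Riesz-kernel noise in higher dimensions. Agresti, Germ and Veraar [AGV] recently obtained general blow-up criteria by stochastic maximal regularity, under different hypotheses.

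The only proof of Theorem 1 that I know is the one in [SZ]. It follows the scheme of [S] and has three parts.

1. The total mass is dominated by a nonnegative local martingale, whose quadratic variation is therefore finite.
2. A new bound for $\mathbb E\sup_{t\le T,\,x}|Z^\varphi|^p$, with the exact scaling power of $T$, is proved by factorization, duality and a weighted Hölder inequality for a fivefold integral.
3. The equation is restarted whenever $\|u\|_\infty$ doubles or halves. Parts 1 and 2 bound the conditional probability of each doubling, and Borel–Cantelli finishes the proof.

### What is new

The contribution is a direct proof of the following criterion, which replaces parts 2 and 3. For $t\le\tau$ put
$$Q(t)=\int_0^t\big\|\,|\sigma(u(s))|\,\big\|_\Lambda^2\,ds .$$

**Theorem 2.** *Almost surely, $\tau<\infty$ implies $Q(\tau)=\infty$. Neither $\sigma(0)=0$ nor $u_0\ge0$ is needed.*

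The idea is to work at a single point $(t,x)$. Suppose that $|u|\le\lambda$, with $\lambda\ge1$, and that $Q\le\varepsilon$. Use (A) before time $t-\delta$ and (B) after it. The stochastic integral in (1) then has quadratic variation at most
$$C\big(\varepsilon\delta^{-2\beta}+\delta^{1-\eta}\lambda^{2\chi}\big).$$
For the best $\delta$, this is $C\varepsilon^{1-1/\chi}\lambda^2$, as for a linear equation with a small coefficient. Doob's inequality turns this computation into a tail bound that can be absorbed into its own left side.

The proof of Theorem 2 needs no sharp maximal inequality, restarting, conditioning, Borel–Cantelli argument or $L^1$ bound on $u$. The supremum over space and time enters only at the end, through the textbook estimate that already underlies the local theory.

From part 1 we keep the idea, which is due to [S] and, for Dirichlet conditions, to [SZ]. A telescoping sum proves it for all three boundary conditions at once.

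The good-$\lambda$ method is due to Burkholder and Gundy [BG]. Splitting a singular integral at an optimized scale is Hedberg's device [H].

## 2. Standard background

The seminorm $\|\cdot\|_\Lambda$ has three elementary properties.

- Since $\Lambda\ge0$, the bound $|f|\le g$ implies $\|f\|_\Lambda\le\|g\|_\Lambda$.
- By (C) and dominated convergence, a uniformly bounded sequence that tends to $0$ in $L^2(D)$ also tends to $0$ in $\|\cdot\|_\Lambda$.
- For $q\ge2$ and any random field $\psi$, the Minkowski and Cauchy–Schwarz inequalities and (B) give
$$\big(\mathbb E\|G_t^x\psi\|_\Lambda^q\big)^{2/q}\le Ct^{-\eta}\sup_y\big(\mathbb E|\psi(y)|^q\big)^{2/q}. \tag{2}$$

We also use three standard facts. They concern bounded coefficients only, and $\chi$ plays no role in them. Since the references work in various settings, the appendix verifies them under our hypotheses.

**Fact 1** (factorization; see [DZ, Section 5.3]). *Suppose $(1+\beta)/q<(1-\eta)/2$. If $\varphi$ is bounded and predictable, then $Z^\varphi$ has a version in $C([0,T];C_b(D))$, and*
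$$\mathbb E\sup_{t\le T,\,x}|Z^\varphi(t,x)|^q\le C_{q,T}\sup_{s\le T,\,y}\mathbb E|\varphi(s,y)|^q .$$

**Fact 2** (see [W, D]). *If $\sigma$ is bounded and Lipschitz, then (1) has a unique global solution.*

**Fact 3** (comparison; see [K, M2]). *If moreover $\sigma(0)=0$ and $u_0\ge0$, this solution is nonnegative. If in addition $\sigma(c)=0$ and $u_0\le c$, it is at most $c$.*

The local solution is constructed as usual. For integers $n>R$, let $u_n$ be the solution with coefficient $\sigma_n(z)=\sigma(\max(-n,\min(z,n)))$, and set
$$\tau_n=\inf\{t:\|u_n(t)\|_\infty\ge n\},\qquad \tau=\sup_n\tau_n .$$
By uniqueness, the $\tau_n$ increase, and setting $u=u_n$ on $[0,\tau_n]$ defines the unique local solution. By continuity, $\|u(\tau_n)\|_\infty=n$ whenever $\tau_n<\infty$.

## 3. Proof of Theorem 2

Fix $T>0$, an exponent $q>2$ as in Fact 1, and $p>q\chi$. Let $\varepsilon>0$, to be chosen below, and let $n>k>R$ be integers. Constants $C$ depend only on $T,p,q$ and the data of the equation. Constants $C_k$ may also depend on $k$. **No constant depends on $n$.**

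Switch off the noise once $Q$ has grown by $\varepsilon$ after time $\tau_k$:
$$\rho=\tau_n\wedge\inf\{t\in[\tau_k,\tau):Q(t)-Q(\tau_k)\ge\varepsilon\},\qquad \varphi(s)=\sigma(u(s))\mathbf 1_{\{0<s\le\rho\}} .$$
For $t\in(0,T]$ and $x\in D$, consider the following continuous martingale and its maximum:
$$M_r=S_tu_0(x)+\int_0^rG_{t-s}^x\varphi(s)\cdot dW_s\quad(0\le r\le t),\qquad X(t,x)=\max_{r\le t}|M_r| .$$
On $\{t\le\rho\}$ we have $M_t=u(t,x)$. Hence
$$|\varphi(t,x)|\le C\big(1+X(t,x)^\chi\big)\quad\text{a.s.} \tag{3}$$
Define
$$N=\sup_{0<t\le T,\ x\in D}\ \sup_{\lambda>0}\ \lambda^p\,\mathbb P\big(X(t,x)>\lambda\big).$$
Since $\varphi$ is bounded, (B) and the Burkholder–Davis–Gundy inequality show that $N<\infty$. We will prove that $N\le C_k$.

**Step 1: Doob's inequality.** Fix $(t,x)$ and $\lambda\ge k$. Let
$$F=\{X(t,x)>\lambda\},\qquad \theta=t\wedge\inf\{r:|M_r|>\lambda\}.$$
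Then $\theta=t$ outside $F$. Also $|M_{r\wedge\theta}|\le\lambda$, because $|M_0|\le R<\lambda$. Doob's inequality for the martingale $M_r-M_{r\wedge\theta}$ gives
$$\lambda^2\,\mathbb P\big(X(t,x)>2\lambda\big)\le\mathbb E\big[\langle M\rangle_t-\langle M\rangle_\theta\big]\le\mathbb E\big[\langle M\rangle_t\mathbf 1_F\big]. \tag{4}$$

**Step 2: splitting the quadratic variation.** For every $\delta>0$,
$$\langle M\rangle_t\le C_k+C\varepsilon\delta^{-2\beta}+\int_{(t-\delta)^+}^t\|G^x_{t-s}\varphi(s)\|_\Lambda^2\,ds. \tag{5}$$
The first term covers the times $s\le\tau_k$, by (B) and the bound $|u(s)|\le k$. The second covers $\tau_k<s\le t-\delta$, by (A) and the definition of $\rho$.

The definition of $N$ gives $\mathbb P(F)\le N\lambda^{-p}$. By (3), and since $p>2\chi$, we also have, for every $(s,y)$,
$$\mathbb E\big[\varphi(s,y)^2\mathbf 1_F\big]\le C\lambda^{2\chi}\,\mathbb P(F)+C\int_\lambda^\infty a^{2\chi-1}\,\mathbb P\big(X(s,y)>a\big)\,da\le CN\lambda^{2\chi-p}.$$
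Insert (5) into (4). Estimate the integral by (2), with exponent $2$ and $\psi=\varphi(s)\mathbf 1_F$; note that (2) does not require adaptedness. The result is
$$(2\lambda)^p\,\mathbb P\big(X(t,x)>2\lambda\big)\le N\Big(C_k\lambda^{-2}+C\varepsilon\delta^{-2\beta}\lambda^{-2}+C\delta^{1-\eta}\lambda^{2\chi-2}\Big). \tag{6}$$

**Step 3: absorption.** Since $1-\eta=2\beta(\chi-1)$,
$$\delta^{1-\eta}\lambda^{2\chi-2}=(\delta^{2\beta}\lambda^2)^{\chi-1}.$$
Choose $\delta$ so that $\delta^{2\beta}\lambda^2=\varepsilon^{1/\chi}$. The bracket in (6) becomes
$$C_k\lambda^{-2}+C\varepsilon^{1-1/\chi}.$$
Now fix $\varepsilon$, **independently of $k$ and $n$**, so that the second term is at most $\frac14$. Then choose $\lambda_k\ge k$ so that the first term is at most $\frac14$ for $\lambda\ge\lambda_k$.

The left side of (6) is at most $N/2$ for $\lambda\ge\lambda_k$. For $0<\lambda<\lambda_k$ it is trivially at most $(2\lambda_k)^p$. Taking suprema gives $N\le\max\{N/2,(2\lambda_k)^p\}$. Since $N$ is finite,
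$$N\le(2\lambda_k)^p. \tag{7}$$

**Step 4: conclusion.** Since $p>q\chi$, (3) and (7) give $\sup_{s\le T,\,y}\mathbb E|\varphi(s,y)|^q\le C_k$. By Fact 1,
$$\mathbb E\sup_{t\le T,\,x}|Z^\varphi(t,x)|^q\le C_k .$$
The event
$$\Omega_k=\{\tau\le T,\ Q(\tau)-Q(\tau_k)<\varepsilon\}$$
does not depend on $n$. On this event $\rho=\tau_n\le T$, so
$$\|Z^\varphi(\tau_n)\|_\infty=\|u(\tau_n)-S_{\tau_n}u_0\|_\infty\ge n-R .$$
Thus $\mathbb P(\Omega_k)\le C_k(n-R)^{-q}$ for all $n>k$, and so $\mathbb P(\Omega_k)=0$.

Finally, $Q(\tau_k)\uparrow Q(\tau)$, so $\{\tau\le T,\ Q(\tau)<\infty\}\subset\bigcup_k\Omega_k$. Since $T$ is arbitrary, Theorem 2 follows. ∎

## 4. Proof of Theorem 1

Fix $n$. By Fact 3, $u_n\ge0$. Put $m(t)=\int_Du_n(t,x)\,dx$ and $g=\sigma_n(u_n)$. For deterministic times $r<t$, the semigroup property gives
$$u_n(t,x)=S_{t-r}u_n(r)(x)+\int_r^tG^x_{t-s}g(s)\cdot dW_s .$$
Integrate in $x$. By stochastic Fubini, the symmetry of $G$ and the bound $S_{t-r}1\le1$,
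$$m(t)\le m(r)+\int_r^t(S_{t-s}1)\,g(s)\cdot dW_s .$$
Sum this over a partition of $[0,t]$ and let the mesh tend to $0$. The stochastic integrals converge in $L^2(\Omega)$, because $g$ is bounded and $\|1-S_h1\|_\Lambda\to0$ as $h\to0$. Therefore
$$0\le m(t)\le I_t:=m(0)+\int_0^tg(s)\cdot dW_s .$$

By the Dambis–Dubins–Schwarz theorem [RY, Chapter V, §1], $I_t=B_{\langle I\rangle_t}$ for a Brownian motion $B$ started at $m(0)$, possibly on an enlarged probability space. Since $I\ge0$,
$$\int_0^{\tau_n}\|\sigma(u(s))\|_\Lambda^2\,ds\le\langle I\rangle_\infty\le\inf\{r:B_r=-1\}.$$
The right side is almost surely finite, and its law does not depend on $n$. Letting $n\to\infty$ gives
$$\int_0^\tau\|\sigma(u(s))\|_\Lambda^2\,ds<\infty\quad\text{a.s.} \tag{8}$$
If $\sigma\ge0$, which is the convention adopted in [SZ], then (8) says that $Q(\tau)<\infty$. Theorem 2 gives $\tau=\infty$.

For general $\sigma$ there are two cases.

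- If $\sigma(c)=0$ for some $c\ge R$, then Fact 3 gives $0\le u_n\le c$ for $n>c$. Hence $\tau=\infty$.
- Otherwise $\sigma$ has constant sign on $[R,\infty)$, so one of $|\sigma|\pm\sigma$ is bounded on $[0,\infty)$. Hence $\big\||\sigma(u)|\big\|_\Lambda\le\|\sigma(u)\|_\Lambda+C\|1\|_\Lambda$. By (8) and (C), $Q(\tau)<\infty$ almost surely on $\{\tau<\infty\}$. Theorem 2 again gives $\tau=\infty$. ∎

## Appendix. Verification of the standard facts

Nothing in this appendix is claimed as new. In [SZ], local well-posedness and the comparison principle are quoted without proof.

**Fact 1.** Choose $\alpha$ with $(1+\beta)/q<\alpha<(1-\eta)/2$, and set
$$Y(t,x)=\int_0^t(t-s)^{-\alpha}G^x_{t-s}\varphi(s)\cdot dW_s .$$
Since $2\alpha+\eta<1$, the Burkholder–Davis–Gundy and Minkowski inequalities and (2) give $\mathbb E|Y(t,x)|^q\le C\sup_{s,y}\mathbb E|\varphi(s,y)|^q$. Stochastic Fubini gives the factorization formula
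$$Z^\varphi(t)=\frac{\sin\pi\alpha}{\pi}\int_0^tr^{\alpha-1}S_rY(t-r)\,dr .$$
By (A) and $S_r1\le1$, the operator $S_r$ maps $L^q(D)$ into $C_b(D)$ with norm at most $Cr^{-\beta/q}$. Since $\alpha>(1+\beta)/q$, Hölder's inequality yields
$$\sup_{t\le T}\|Z^\varphi(t)\|_\infty\le C\|Y\|_{L^q([0,T]\times D)} .$$
This proves the estimate. Continuity in $t$ follows from the same inequality and the continuity of translations in $L^q$.

**Fact 2.** By (2), the map $v\mapsto S_tu_0+Z^{\sigma(v)}$ is a contraction on predictable fields in the norm $\sup_{t\le T,\,x}e^{-\gamma t}\|v(t,x)\|_{L^2(\Omega)}$, once $\gamma$ is large.

**Fact 3.** We use Lie–Trotter splitting; compare the positivity-preserving scheme in [BCU]. Let $J=[0,\infty)$ or $J=[0,c]$, as appropriate. For $h=1/j$, write $[t]=h\lfloor t/h\rfloor$. For each $x$, the process $B_t^x=\int_0^tG_h^x\cdot dW_s$ is a constant multiple of a Brownian motion.

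Define $v$, starting from $u_0$, by alternating two operations. Between consecutive multiples of $h$, solve the scalar equations
$$dv(t,x)=\sigma(v(t,x))\,dB_t^x .$$
At each positive multiple of $h$, apply $S_h$. The first operation preserves $J$, because a scalar equation with a Lipschitz coefficient is absorbed at the zeros of that coefficient. The second preserves $J$ because $G\ge0$ and $S_h1\le1$. So it suffices to show that $v(t,x)\to u(t,x)$ in $L^2(\Omega)$ as $h\to0$.

By induction and stochastic Fubini,
$$v(t,x)=S_{[t]}u_0(x)+\int_0^tK_h[\sigma(v(s))]\cdot dW_s,\qquad K_h[\psi](y):=S_{[t]-[s]}(\psi G_h^y)(x).$$
We suppress the dependence of $K_h$ on $(t,s,x)$. This operator has two properties.

*Stability.* The operator $K_h$ is positive, $K_h[1]=G^x_{[t]-[s]+h}$, and $[t]-[s]+h\ge t-s$. As in (2),
$$\mathbb E\|K_h[\psi]\|_\Lambda^2\le C(t-s)^{-\eta}\sup_y\mathbb E\,\psi(y)^2 .$$

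*Consistency.* Fix $r=t-s>0$ and a bounded function $\psi$. For small $h$,
$$K_h[\psi]=S_h\big(\psi\,S_{[t]-[s]-r/2}\,G^x_{r/2}\big).$$
The functions $G^x_{r/2}=S_{r/4}G^x_{r/4}$, $x\in D$, form a relatively compact subset of $L^2(D)$, since by (A) the $G^x_{r/4}$ are uniformly bounded and $S_{r/4}$ is Hilbert–Schmidt. Strong continuity therefore gives $K_h[\psi]\to\psi G_r^x$ in $L^2(D)$, uniformly in $x$. These functions are uniformly bounded, so
$$\sup_x\|K_h[\psi]-\psi G_r^x\|_\Lambda^2\to0 .$$
For every $h$, this quantity is at most $Cr^{-\eta}\|\psi\|_\infty^2$.

Now let $e_h(t)=\sup_x\mathbb E|v(t,x)-u(t,x)|^2$. Since $\sigma$ is bounded, stability shows that $e_h$ is bounded on $[0,T]$, uniformly in $h$. Subtract (1) from the equation for $v$. Apply stability to $\sigma(v)-\sigma(u)$, and apply consistency and dominated convergence to $\sigma(u)$. Since also $\|S_{[t]}u_0-S_tu_0\|_\infty\to0$, we obtain, for each $t>0$,
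$$e_h(t)\le o(1)+C\int_0^t(t-s)^{-\eta}e_h(s)\,ds .$$
By Fatou's lemma, the bounded function $e=\limsup_{h\to0}e_h$ satisfies $e(t)\le C\int_0^t(t-s)^{-\eta}e(s)\,ds$. Hence $e=0$. Thus $u(t,x)\in J$ almost surely for each $(t,x)$, and by continuity for all $t>0$ and $x\in D$ simultaneously. ∎
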